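\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Rat}{\mathrm R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Jc}{\mathcal J}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[The first critical field up to a bounded error]{The first critical field in the 3D Ginzburg--Landau model up to a bounded error}
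\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q56, 35J50, 49Q20, 37J51, 82D55}
\keywords{Ginzburg--Landau, first critical field, isoflux problem, vorticity estimate}

\begin{document}
\begin{abstract}
The first critical field $H_{c_1}$ of a three-dimensional superconductor with large Ginzburg--Landau parameter $1/\ve$ has a leading order $H_{c_1}^0$, proportional to $|\log\ve|$, which is determined by an isoflux problem for curves. Rom\'an conjectured that $H_{c_1}=H_{c_1}^0+O(1)$, and this is known under nondegeneracy assumptions. We prove it without such assumptions for every applied field that is curl-free in the sample, in particular for uniform fields. For arbitrary applied fields we show that $H_{c_1}-H_{c_1}^0$ is always bounded below, and that it is bounded above if and only if the isoflux problem has an optimal curve. For some smooth fields it grows like a power of $|\log\ve|$, so the conjecture fails in full generality. The main tool is a vorticity estimate with no $\log|\log\ve|$ loss, obtained by averaging over all circles in the sample.
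\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem and background}
A type-II superconductor expels a weak magnetic field. A stronger field enters it along thin filaments, the vortex lines, and the intensity at which this begins is called the first critical field. In the Ginzburg--Landau model, the equilibrium states minimize
$$
GL_\ve(u,A)=\frac12\int_\Omega |\nabla_A u|^2+\frac{1}{2\ve^2}(1-|u|^2)^2+\frac12\int_{\R^3}|\curl A-H_{\ex}|^2 .
$$
Our setting is the following.
\begin{itemize}
\item The sample $\Omega\subset\R^3$ is a bounded simply connected domain with smooth connected boundary and outer unit normal $\nu$.
\item The order parameter is $u\in H^1(\Omega,\mathbb C)$. The vector potential $A\in H^1_{\loc}(\R^3,\R^3)$ satisfies $\curl A-H_{\ex}\in L^2(\R^3)$, and $\nabla_A=\nabla-iA$.
\item The applied field is $H_{\ex}=h_{\ex}H_{0,\ex}$, with intensity $h_{\ex}\geq0$. The profile $H_{0,\ex}\in L^2_{\loc}(\R^3,\R^3)$ is divergence-free and independent of $\ve$. In $\overline\Omega$ it is H\"older continuous and not identically zero.
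\item The inverse Ginzburg--Landau parameter $\ve$ is small.
\end{itemize}
The free energy, the current and the vorticity of $(u,A)$ are
\begin{gather*}
F_\ve(u,A)=\frac12\int_\Omega |\nabla_A u|^2+\frac{1}{2\ve^2}(1-|u|^2)^2+|\curl A|^2,\\
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl (j(u,A)+A),
\end{gather*}
where $(\cdot,\cdot)$ is the real scalar product of $\mathbb C$. We define
$$
H_{c_1}=\inf\{h_{\ex}\geq 0 \ |\ \text{some minimizer }(u,A)\text{ of }GL_\ve\text{ has a zero of $u$ in }\overline\Omega\}.
$$

In two dimensions, $H_{c_1}$ is well understood through the work of Sandier and Serfaty; see \cite{SS}. In three dimensions, Alama, Bronsard, and Montero \cite{ABM} studied the ball, and Baldo, Jerrard, Orlandi, and Soner \cite{BJOS} found $H_{c_1}$ up to $o(|\log\ve|)$. Rom\'an \cite{Rom2} expressed the leading order through a vector field $B_0$ attached to the Meissner state (see Section \ref{sec:meissner}). Let $X$ be the class of nonconstant Lipschitz curves in $\overline\Omega$ that are closed or have both endpoints on $\partial\Omega$. Write $|\Gamma|$ for the length of $\Gamma$ and $\pr{B,\Gamma}$ for the circulation of $B$ along it. Then\footnote{The curves in \cite{Rom2} are simple. The supremum is the same, since in dimension three every curve in $X$ can be approximated, in length and in circulation, by simple ones. References to numbered statements of \cite{Rom2} follow its first arXiv version.}
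\begin{equation}\label{isoflux}
H_{c_1}^0=\frac{|\log\ve|}{2\|B_0\|_*},\qquad\text{where}\quad \|B\|_*=\sup_{\Gamma\in X}\frac{\pr{B,\Gamma}}{|\Gamma|}.
\end{equation}
The maximization defining $\|B_0\|_*$ is the \emph{isoflux problem}, and we call a maximizer an \emph{optimal curve}. Theorem 1.3 of \cite{Rom2} states that
\begin{equation}\label{old}
H_{c_1}^0-K_0\log|\log\ve|\leq H_{c_1}\leq H_{c_1}^0+K_1,
\end{equation}
and it is conjectured there that
\begin{equation}\label{conj}
H_{c_1}=H_{c_1}^0+O(1).
\end{equation}

Rom\'an, Sandier, and Serfaty \cite{RSS1} proved \eqref{conj} when there is a unique optimal curve, which is nondegenerate and straight, under further conditions on $\partial\Omega$ and $B_0$. In \cite{RSS2} they expanded $H_{c_1}$ up to $o(1)$ when the optimal curve is unique and strongly nondegenerate, which they verified for small balls. These hypotheses appear to fail in simple situations: the computations of Barnafi, Labarca-Figueroa, and Rom\'an \cite{BLR} point to a continuous family of optimal curves for an elongated ellipsoid in a uniform field. Without such hypotheses, the lower bound in \eqref{old} has remained the best one available.

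Even the existence of an optimal curve is an issue. It is shown in \cite[Theorem 1]{RSS1} that one exists if the supremum over closed curves is strictly smaller than the full supremum, and a counterexample there shows that this condition cannot be dropped. Verifying it for a large class of domains and applied fields is listed in \cite{RSS1} as an open problem.

\subsection{Main results}
Our first result proves \eqref{conj} whenever the currents that generate the applied field flow outside the sample. This includes all uniform fields.

\begin{theorem}\label{thm:curlfree}
Assume that $\curl H_{0,\ex}=0$ in $\Omega$. Then there exist $\ve_0,K>0$ such that
$$
|H_{c_1}-H_{c_1}^0|\leq K\qquad\text{for all }\ve<\ve_0 .
$$
Moreover, an optimal curve exists, and the supremum of $\pr{B_0,\Gamma}/|\Gamma|$ over closed curves is strictly smaller than $\|B_0\|_*$.
\end{theorem}

The second result decides \eqref{conj} for every applied field.

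\begin{theorem}\label{thm:general}
There exist $\ve_0,K>0$ such that the following holds for $\ve<\ve_0$.
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item If $h_{\ex}\leq H_{c_1}^0-K$, every minimizer $(u,A)$ of $GL_\ve$ satisfies $\|1-|u|\|_{L^\infty(\Omega)}\leq\ve^{1/6}$. In particular, $H_{c_1}\geq H_{c_1}^0-K$.
\item If an optimal curve exists, then $H_{c_1}\leq H_{c_1}^0+K$.
\item If no optimal curve exists, then $H_{c_1}-H_{c_1}^0\to+\infty$ as $\ve\to0$, and
$$
H_{c_1}\leq H_{c_1}^0+K|\log\ve|^{1/2}.
$$
\end{enumerate}
\end{theorem}

All our upper bounds hold in a strong form: when $h_{\ex}$ lies between the stated bound and $\ve^{-1/10}$, \emph{every} minimizer vanishes somewhere in $\Omega$. The next result shows that case (3) occurs.

\begin{theorem}\label{thm:examples}
For every $\Omega$ as above, there exist constants $c,C>0$ and
\begin{enumerate}[leftmargin=*,font=\normalfont]
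\item a smooth profile $H_{0,\ex}$ such that, for all small $\ve$,
$$
c|\log\ve|^{1/5}\leq H_{c_1}-H_{c_1}^0\leq C|\log\ve|^{1/5};
$$
\item a smooth profile $H_{0,\ex}$ such that, along a sequence $\ve\to0$,
$$
H_{c_1}-H_{c_1}^0\geq c\,\frac{|\log\ve|^{1/3}}{\log|\log\ve|}.
$$
\end{enumerate}
\end{theorem}

Thus \eqref{conj} is false in full generality, and so is the upper bound in \eqref{old}. The proof of that bound in \cite{Rom2} uses a test configuration along an almost optimal curve $\vartheta_\ve$, with free energy at most $\pi|\vartheta_\ve||\log\ve|+C_0$. The constant $C_0$ depends on the curve, and it cannot stay bounded when $|\vartheta_\ve|\to\infty$. Theorem \ref{thm:general} gives the exact condition under which the bound is valid.

Two questions remain open. We do not know the best exponent in Theorem \ref{thm:general}(3), which lies between $1/3$ and $1/2$. We also do not identify the term of order one in degenerate situations, as \cite{RSS2} does in the nondegenerate one.

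\smallskip
Our lower bounds rest on the following estimate. We denote by $C^1_T$ the space of vector fields $B\in C^1(\overline\Omega,\R^3)$ with $B\times\nu=0$ on $\partial\Omega$.

\begin{theorem}\label{thm:vorticity}
Let $B\in C^1_T$ with $\|B\|_*>0$. There exist $\ve_0,c,C>0$, depending only on $\Omega$ and $B$, such that for $\ve<\ve_0$ and every $(u,A)\in H^1(\Omega,\mathbb C)\times H^1(\Omega,\R^3)$ with $|u|\leq1$,
$$
F_\ve(u,A)\geq\frac{|\log\ve|-C}{2\|B\|_*}\,\Phi+c\,\Phi^2,\qquad\text{where}\quad\Phi=\left|\int_\Omega\mu(u,A)\cdot B\right|.
$$
\end{theorem}

This sharpens the Jacobian estimate of Jerrard and Soner \cite{JS}, and removes the $\log|\log\ve|$ loss that results from the lower bound of \cite{Rom1}. Its proof does not use the ball construction of \cite{Jer,San}. We use Plancherel's theorem to bound the kinetic energy from below by the mean square of the circulation of the current, taken over all circles. On most circles this circulation is close to $2\pi n$ with $n\in\Z$, and $n^2\geq|n|$. The mean of $|n|$ over circles of radius $r$ controls the flux $\Phi$ with the sharp constant, up to errors that are integrable against $dr/r$. The representation we use is in the spirit of the Fefferman--de la Llave decomposition of the Coulomb kernel \cite{FdlL}.

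To study the isoflux problem, we regard it as a critical value problem for a magnetic Lagrangian and borrow calibrated curves from weak KAM theory \cite{Mat,CIPP}. For curl-free applied fields, a maximum principle for the translates of a curve excludes infinitely long calibrated curves. The examples of Theorem \ref{thm:examples} come from irrational flows on a torus, as suggested by the counterexample of \cite{RSS1} mentioned above.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects known results and two lemmas. Theorem \ref{thm:vorticity} is proved in Section \ref{sec:vort} and applied to minimizers in Section \ref{sec:lower}. Section \ref{sec:isoflux} is devoted to the isoflux problem. In Section \ref{sec:upper} we construct test configurations and complete the proofs of Theorems \ref{thm:curlfree} and \ref{thm:general}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:examples}.

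\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and the vortex approximation}
We write $\Lambda=|\log\ve|$ and always take $\ve$ small. The letters $c,C$ denote positive constants independent of $\ve$. We let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$, and set $\Omega_r=\{d>r\}$.

If $B\in C^1_T$, then $\curl B\cdot\nu=0$ on $\partial\Omega$, and the extension of $B$ by zero has distributional curl $\chi_\Omega\curl B$. The pairing of the vorticity with $B$ is the gauge-invariant quantity
$$
\pr{\mu(u,A),B}=\int_\Omega (j(u,A)+A)\cdot\curl B=\int_\Omega j(u,A)\cdot\curl B+\curl A\cdot B.
$$
In particular,
\begin{equation}\label{trivial}
|\pr{\mu(u,A),B}|\leq CF_\ve(u,A)^{1/2}\qquad\text{if }|u|\leq1.
\end{equation}

We shall use the following consequence of the main theorem of \cite{Rom1}; see also \cite[Theorem 1.1 and Section 1.2]{Rom2}. It is needed only in Proposition \ref{prop:curve}.

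\begin{theorem}[Rom\'an]\label{thm:roman}
Let $M,n>0$ and $B\in C^1_T$. There exist $C,\ve_0>0$ such that, if $\ve<\ve_0$ and $F_\ve(u,A)\leq M\Lambda^2$, then there is a finite, possibly empty, family of curves $\Gamma_i\in X$ with
\begin{gather*}
F_\ve(u,A)\geq\pi\sum_i|\Gamma_i|(\Lambda-C\log\Lambda)-C\Lambda^{-n},\\
\Big|\pr{\mu(u,A),B}-2\pi\sum_i\pr{B,\Gamma_i}\Big|\leq C\Lambda^{-n}.
\end{gather*}
\end{theorem}

\subsection{The Meissner state and the energy splitting}\label{sec:meissner}
We recall the construction of \cite[Section 3]{Rom2}. Minimizing $GL_\ve$ under the constraint $|u|=1$ gives, up to gauge, the configuration $(e^{ih_{\ex}\phi_0},h_{\ex}A_0)$, whose energy is $h_{\ex}^2J_0$. Here $\phi_0$, $A_0$ and $J_0$ do not depend on $\ve$ or $h_{\ex}$, and
$$
A_0=\curl B_0+\nabla\phi_0\ \text{ in }\Omega,\qquad \diver B_0=0\ \text{ in }\Omega,\qquad B_0\times\nu=0\ \text{ on }\partial\Omega .
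$$
The reduced minimization problem is strictly convex. Its solution is characterized, up to gauge, by $H_0-H_{0,\ex}\in L^2(\R^3)$, where $H_0=\curl A_0$, and
\begin{equation}\label{london}
\curl(H_0-H_{0,\ex})+\chi_\Omega\curl B_0=0\quad\text{in }\R^3.
\end{equation}
By elliptic regularity $B_0\in C^2(\overline\Omega)$. Since $H_0=-\Delta B_0$ in $\Omega$, we have
\begin{equation}\label{eqB0}
-\Delta B_0+B_0=H_{0,\ex}+\nabla\psi_0\quad\text{in }\Omega
\end{equation}
for a harmonic function $\psi_0$; compare the correction to \cite{Rom2} made in \cite{RSS1}. We set
$$
R_0=\|B_0\|_*,\qquad \Rat(\Gamma)=\frac{\pr{B_0,\Gamma}}{|\Gamma|}.
$$
Note that $R_0>0$. Otherwise $\curl B_0=0$, and \eqref{london} would give $H_{0,\ex}=H_0=0$ in $\Omega$.

With $u'=e^{-ih_{\ex}\phi_0}u$ and $A'=A-h_{\ex}A_0$, \cite[Proposition 3.1]{Rom2} states that
\begin{multline}\label{split}
GL_\ve(u,A)=h_{\ex}^2J_0+F_\ve(u',A')+\frac12\int_{\R^3\setminus\Omega}|\curl A'|^2\\
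-h_{\ex}\pr{\mu(u',A'),B_0}-\frac{h_{\ex}^2}2\int_\Omega(1-|u|^2)|\curl B_0|^2 .
\end{multline}
Minimizers of $GL_\ve$ exist and solve the Ginzburg--Landau equations \cite[Section 2]{Rom2}; they satisfy $|u|\leq1$, and $u$ is continuous in $\overline\Omega$. For a minimizer we abbreviate
$$
F=F_\ve(u',A'),\qquad\Phi=|\pr{\mu(u',A'),B_0}|.
$$
Then \eqref{split} and the Cauchy--Schwarz inequality give
\begin{equation}\label{min}
0\geq GL_\ve(u,A)-h_{\ex}^2J_0\geq F-h_{\ex}\Phi-C\ve h_{\ex}^2F^{1/2}.
\end{equation}

\subsection{Minimizers with small free energy}
The next lemma takes the place of a clearing-out theorem.

\begin{lemma}\label{lem:small}
Let $h_{\ex}\leq H_{c_1}^0+\Lambda$ and let $(u,A)$ be a minimizer with $F\leq\Lambda^{-3}$. Then $F\leq C\ve^2\Lambda^4$ and $\|1-|u|\|_{L^\infty(\Omega)}\leq\ve^{1/6}$.
\end{lemma}
\begin{proof}
{\bf Step 1. The free energy.}
Put $(u',A')$ in the Coulomb gauge, $\diver A'=0$ in $\Omega$ and $A'\cdot\nu=0$ on $\partial\Omega$. Then $\|A'\|_{H^1(\Omega)}+\|\nabla u'\|_{L^2}\leq CF^{1/2}$. We also have $\|1-|u'|^2\|_{L^2}\leq2\ve F^{1/2}$. By the Sobolev--Poincar\'e inequality, after multiplying $u'$ by a constant of modulus one, $\|u'-1\|_{L^4}\leq CF^{1/2}$. Writing $u'=1+u_1+iu_2$, we have
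\begin{gather*}
j(u',A')+A'=2u_1\nabla u_2+\nabla(u_2-u_1u_2)+(1-|u'|^2)A',\\
2u_1=|u'|^2-1-|u'-1|^2.
\end{gather*}
Gradients are orthogonal to $\curl B_0$, so $\Phi\leq C(\ve+F^{1/2})F$. Hence $h_{\ex}\Phi\leq F/2$, and \eqref{min} gives $F\leq C\ve^2\Lambda^4$.

\step{Step 2. The modulus.}
The field $\curl A-H_{\ex}$ is divergence-free and its curl is $\chi_\Omega j(u,A)$, whose $L^2$ norm is at most $Ch_{\ex}$. By the Sobolev inequality, $\|\curl A\|_{L^6(\Omega)}\leq C\Lambda$. If $(u,A)$ is put in the Coulomb gauge, it follows that $\|A\|_{L^\infty(\Omega)}\leq C\Lambda$, and
$$
-\Delta u+2iA\cdot\nabla u+|A|^2u=\ve^{-2}u(1-|u|^2)\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega.
$$
Elliptic estimates at scale $\ve$ give $|\nabla u|\leq C/\ve$. We conclude as in \cite{BBH}. If $m=\|1-|u|\|_{L^\infty}$, then $1-|u|\geq m/2$ on a set of volume at least $c(m\ve)^3$. Thus $m^5\ve^3\leq C\ve^2F\leq C\ve^4\Lambda^4$.
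\end{proof}

\subsection{A calibration}
The following function is a boundary version of Ma\~n\'e's action potential.

\begin{lemma}\label{lem:calib}
Let $B\in C^1_T$ and $R=\|B\|_*$. There is a Lipschitz function $f$ on $\overline\Omega$, vanishing on $\partial\Omega$, such that every Lipschitz path $\gamma$ in $\overline\Omega$ from $x$ to $y$ satisfies
\begin{equation}\label{calib}
f(y)-f(x)\leq\Ac(\gamma):=R|\gamma|-\pr{B,\gamma}.
\end{equation}
In particular, $|B+\nabla f|\leq R$ almost everywhere.
\end{lemma}
\begin{proof}
Let $f(x)$ be the infimum of $\Ac$ over paths from $\partial\Omega$ to $x$. Since $\Ac\geq0$ on $X$, continuing such a path to $\partial\Omega$ shows that $f$ is finite, and that $f=0$ on $\partial\Omega$. Concatenation gives \eqref{calib}. The remaining assertions follow by applying \eqref{calib} to short paths.
\end{proof}

\section{The vorticity estimate}\label{sec:vort}
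In this section $B$ is as in Theorem \ref{thm:vorticity}, $R=\|B\|_*$, $F=F_\ve(u,A)$, $j=j(u,A)$ and $\Phi=|\pr{\mu(u,A),B}|$. We may assume that $(u,A)$ is smooth in $\overline\Omega$. Indeed, composing with diffeomorphisms of $\overline\Omega$ into $\Omega$ close to the identity and then mollifying, we approximate $(u,A)$ in $H^1$ while keeping $|u|\leq1$.

\subsection{A lower bound on circles}
Let $\rho=|u|$. Set $Y=j/\rho$ where $\rho>0$ and $Y=0$ elsewhere, so that $|\nabla_Au|^2=|\nabla\rho|^2+|Y|^2$ almost everywhere. Define
$$
Z=\frac{Y}{1+\ve|Y|},\qquad w=\frac12|\nabla\rho|^2+\frac{(1-\rho^2)^2}{4\ve^2}+\frac12|\curl A|^2+\frac12(|Y|^2-|Z|^2),
$$
and extend $Z$ by zero outside $\Omega$. With $G=\int_\Omega w$, we have
\begin{equation}\label{FZ}
F=G+\frac12\int|Z|^2,\qquad w\geq\frac14|Y|^2\min(1,\ve|Y|).
\end{equation}
Fix a smooth function $k$ on $[0,1]$ with $k(s)=1/s$ for $s\geq1/4$, and let
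$$
\omega=k(\rho^2)j+A,\qquad T=\curl\omega .
$$
Since $j=\rho Y$,
\begin{equation}\label{omega}
|\omega-A-Z|+|\omega-A-j|\leq C(1-\rho^2)|Y|+\ve|Y|^2\leq C\ve(|Y|^2+w).
\end{equation}
Where $\rho>1/2$, the field $\omega$ is the gradient of a local phase of $u$, so $T=0$. Elsewhere, the inequality $|\curl j+\rho^2\curl A|\leq|\nabla_Au|^2$ gives $|T|\leq C(|\nabla_Au|^2+|\curl A|)$, and there $|\curl A|\leq Cw$. Therefore
\begin{equation}\label{TL1}
\|T\|_{L^1(\Omega)}\leq CF.
\end{equation}

Let $D=D(x,r,e)$ be the flat disc with center $x$, radius $r$ and oriented unit normal $e$. Let $\sigma$ be the uniform probability measure on $\mathbb S^2$. We consider the circulations
$$
a=\frac1{2\pi}\oint_{\partial D}Z,\qquad b=\frac1{2\pi}\oint_{\partial D}A,\qquad n=\frac1{2\pi}\oint_{\partial D}\omega=\frac1{2\pi}\int_DT\cdot e,
$$
the first for $x\in\R^3$ and the other two for $x\in\Omega_r$, and the averages
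$$
M(r)=\frac4{r^2}\int_{\Omega_r}\int_{\mathbb S^2}|n|\,d\sigma\,dx,\qquad Q(r)=\frac4{r^2}\int_{\R^3}\int_{\mathbb S^2}a^2\,d\sigma\,dx.
$$
With this normalization, a straight vortex contributes $2\pi$ per unit length to $M(r)$.

\begin{proposition}\label{prop:circles}
Let $\theta(r)=(\ve/r)^{1/4}+r$. There exist $K_0,r_1,C_1>0$ such that $C_1\theta\leq1/2$ on $[K_0\ve,r_1]$ and, for every $r_0$ in this interval,
$$
F\geq\frac12\int_{K_0\ve}^{r_0}(1-C_1\theta(r))M(r)\frac{dr}r+\frac12\int_{r_0}^\infty Q(r)\frac{dr}r+\frac G2 .
$$
\end{proposition}
\begin{proof}
{\bf Step 1. Plancherel's theorem.}
The Fourier transform of $a$ with respect to $x$ satisfies
$$
|\hat a(\xi)|=r\,\big|J_1(r|e\times\xi|)\big|\,\left|\hat Z(\xi)\cdot\frac{e\times\xi}{|e\times\xi|}\right|,
$$
where $J_1$ is the Bessel function. We have $\int_0^\infty J_1(s)^2\,ds/s=1/2$. Under $\sigma$, the vector $e\times\xi/|e\times\xi|$ is uniformly distributed on the unit circle orthogonal to $\xi$. So the mean square of the last factor is at most $|\hat Z(\xi)|^2/2$, and
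\begin{equation}\label{planch}
\int_0^\infty Q(r)\frac{dr}r\leq\int|Z|^2 .
\end{equation}

\step{Step 2. A single circle.}
Let $r\geq\ve$ and $x\in\Omega_r$. Call $\partial D$ \emph{good} if $\rho>1/2$ on it, and \emph{bad} otherwise. On a good circle, $n$ is the degree of $u/|u|$ and hence an integer. On a bad circle,
\begin{equation}\label{bad}
\int_{\partial D}w\geq\frac c\ve .
\end{equation}
Indeed, either $\rho\leq3/4$ on the whole circle, and then $w\geq c/\ve^2$ on it; or $\rho$ crosses the interval $[1/2,3/4]$, and there $w\geq c|\nabla\rho|/\ve$.

Distinguishing whether $\ve|Y|\leq(\ve/r)^{3/4}$ or not, we deduce from \eqref{FZ} that
$$
\ve|Y|^2\leq\ve^{1/2}r^{-3/2}+4\ve^{1/4}r^{3/4}w .
$$
Together with \eqref{omega} and $|b|\leq r+b^2/r$, this gives
\begin{equation}\label{na}
|n-a|\leq C\theta(r)+E,\qquad\text{where}\quad E=C\ve^{1/4}r^{3/4}\int_{\partial D}w+\frac{b^2}r .
\end{equation}
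By \eqref{bad}, enlarging $C$, we may assume that $E\geq1$ on bad circles. We claim that
\begin{equation}\label{key}
(1-2C\theta(r))|n|\leq a^2+2E.
\end{equation}
This is clear if $n=0$. If $0<|n|<1$, the circle is bad and $E\geq1$. If $|n|\geq1$, then
$$
a^2\geq2|a|-1\geq2|n|-1-2C\theta-2E\geq(1-2C\theta)|n|-2E .
$$

\step{Step 3. Integration.}
By Fubini's theorem, and Stokes' theorem for $b$, for each $e$ we have
\begin{equation}\label{fubini}
\int_{\Omega_r}\int_{\partial D}w\;dx\leq2\pi rG,\qquad\int_{\Omega_r}b^2\,dx\leq Cr^4G .
\end{equation}
Hence $r^{-2}\int_{\Omega_r}E\,dx\leq C\theta(r)G$, and \eqref{key} yields, for some $C_1$,
$$
(1-C_1\theta(r))M(r)\leq Q(r)+C_1\theta(r)G .
$$
Choose $K_0$ large and $r_1$ small so that $C_1(4K_0^{-1/4}+r_1)\leq1/2$. Then $C_1\theta\leq1/2$ on $[K_0\ve,r_1]$ and $C_1\int_{K_0\ve}^{r_1}\theta\,dr/r\leq1/2$. Integrating against $dr/r$ and using \eqref{FZ} and \eqref{planch}, we obtain the result.
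\end{proof}

\subsection{From circles to the flux}
Let $\Wc$ be the space of bounded vector fields on $\R^3$ that vanish outside $\Omega$ and have bounded distributional curl. Extending $\omega$ smoothly to $\R^3$, we see that
\begin{equation}\label{ibp}
\int_\Omega T\cdot W=\int_\Omega\omega\cdot\curl W\qquad\text{for }W\in\Wc.
\end{equation}

\begin{lemma}\label{lem:discs}
There exists $t_0>0$ such that, for $W\in\Wc$ and $0<r\leq t\leq t_0$, there is $U\in\Wc$ with
\begin{gather*}
\left|\int_\Omega T\cdot(W-U)\right|\leq(1+Ct)\|W\|_\infty M(r),\\
\|U\|_\infty\leq Ct\|\curl W\|_\infty+C\frac rt\|W\|_\infty,\qquad\|\curl U\|_\infty\leq\|\curl W\|_\infty+\frac Cr\|W\|_\infty .
\end{gather*}
\end{lemma}
\begin{proof}
{\bf Step 1. Smoothing $W$ and moving it off the boundary.}
Take $N\in C_c^\infty(\R^3,\R^3)$ equal to $-4\nabla d$ near $\partial\Omega$. For small $t>0$ and $|z|\leq1$, the map $\Psi_{t,z}(x)=x+t(N(x)+z)$ is a diffeomorphism of $\R^3$ that sends $\{d\leq2t\}$ outside $\overline\Omega$. Let $\eta$ be an even mollifier supported in the unit ball, let $\eta_t=t^{-3}\eta(\cdot/t)$, and average the pull-backs of the $1$-form $W$:
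$$
W_t(x)=\int\eta(z)\,\Psi_{t,z}^*W(x)\,dz=(I+tDN(x))^T(W*\eta_t)(x+tN(x)).
$$
Then $W_t$ is smooth and vanishes on $\{d\leq2t\}$, and
$$
\|W_t\|_\infty\leq(1+Ct)\|W\|_\infty,\qquad\|\nabla W_t\|_\infty\leq\frac Ct\|W\|_\infty .
$$
By Cartan's formula, applied first to mollifications of $W$, the field $W_t-W-E_t$ is curl-free in $\R^3$, where
$$
E_t=\int_0^t\!\!\int\eta(z)\,(D\Psi_{s,z})^T\big[(\curl W)\circ\Psi_{s,z}\times(N+z)\big]\,dz\,ds .
$$
The field $E_t$ vanishes outside $\Omega$, and $\|E_t\|_\infty\leq Ct\|\curl W\|_\infty$. By \eqref{ibp},
\begin{equation}\label{homot}
\int_\Omega T\cdot W=\int_\Omega T\cdot(W_t-E_t).
\end{equation}

\step{Step 2. Approximating $W_t$ by a superposition of discs.}
Set
$$
\phi(x,e)=|W_t(x)|\sgn(e\cdot W_t(x)),\qquad V(y)=\frac2{\pi r^2}\int_{\mathbb S^2}e\int_{D(y,r,e)}\phi(x,e)\,d\mathcal H^2(x)\,d\sigma(e).
$$
Then $V$ vanishes outside $\Omega$. By Fubini's theorem,
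\begin{equation}\label{TV}
\left|\int_\Omega T\cdot V\right|=\frac4{r^2}\left|\int_{\Omega_r}\int_{\mathbb S^2}\phi\,n\,d\sigma\,dx\right|\leq\|W_t\|_\infty M(r).
\end{equation}
The same computation with $\curl\zeta$ in place of $T$, for a test field $\zeta$, gives $|\int V\cdot\curl\zeta|\leq4r^{-1}\|W_t\|_\infty\|\zeta\|_{L^1}$. Thus $\|\curl V\|_\infty\leq Cr^{-1}\|W\|_\infty$.

Since $\int|e\cdot v|\,d\sigma=|v|/2$ for every vector $v$, symmetry gives $2\int e\,\phi(y,e)\,d\sigma=W_t(y)$. Let $s=r\|\nabla W_t\|_\infty$. For $|x-y|\leq r$,
$$
|\phi(x,e)-\phi(y,e)|\leq s+2|W_t(y)|\,\mathbf 1_{\{|e\cdot W_t(y)|\leq s\}},
$$
and the $\sigma$-integral of the right-hand side is at most $3s$. Hence $\|V-W_t\|_\infty\leq6s$.

Now take $U=W_t-E_t-V$. Then $\curl U=\curl W-\curl V$, and the lemma follows from \eqref{homot} and \eqref{TV}.
\end{proof}

\begin{proposition}\label{prop:flux}
For $\ve\leq r\leq t_0^2$, we have
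$$
\Phi\leq R(1+C\sqrt r)M(r)+Cr^{1/4}\frac F\Lambda .
$$
\end{proposition}
\begin{proof}
By Proposition \ref{prop:circles}, there is $r_*\in[\ve^{1/2},\ve^{1/4}]$ with $M(r_*)\leq CF/\Lambda$. Lemma \ref{lem:discs} with $r=r_*$ and $t=\ve^{1/8}$, together with \eqref{TL1}, gives the rough bound
\begin{equation}\label{rough}
\left|\int_\Omega T\cdot W\right|\leq CF\left(\frac{\|W\|_\infty}\Lambda+\ve^{1/8}\|\curl W\|_\infty\right)\qquad\text{for all }W\in\Wc .
\end{equation}
Now take $W=\chi_\Omega(B+\nabla f)$, with $f$ from Lemma \ref{lem:calib}. Then $\|W\|_\infty\leq R$ and $\curl W=\chi_\Omega\curl B$. By \eqref{ibp} and \eqref{omega},
$$
\Phi\leq\left|\int_\Omega T\cdot W\right|+C\ve F.
$$
Apply Lemma \ref{lem:discs} to this $W$ with $t=\sqrt r$. The remainder satisfies $\|U\|_\infty\leq C\sqrt r$ and $\|\curl U\|_\infty\leq C/r$. If $r\leq\ve^{1/16}$, we use \eqref{TL1} and find $|\int T\cdot U|\leq C\sqrt r\,F$. If $r\geq\ve^{1/16}$, we apply \eqref{rough} to $U$ and find $|\int T\cdot U|\leq CF(\sqrt r/\Lambda+\ve^{1/8}/r)$. In both cases the bound is at most $Cr^{1/4}F/\Lambda$, and so is $C\ve F$.
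\end{proof}

\subsection{Proof of Theorem \ref{thm:vorticity}}
\begin{proof}
If $F\geq\Lambda\Phi/R$, the result follows by averaging this inequality with $F\geq c\Phi^2$, which is \eqref{trivial}. So assume that $F\leq\Lambda\Phi/R$. By Proposition \ref{prop:flux}, we can fix a small $r_0\leq r_1$, depending only on $\Omega$ and $B$, such that
$$
M(r)\geq(1-Cr^{1/4})\frac\Phi R\geq\frac\Phi{2R}\qquad\text{for }\ve\leq r\leq2r_0 .
$$
The integrals of $\theta(r)$ and $r^{1/4}$ against $dr/r$ over $[K_0\ve,r_0]$ are bounded. Hence Proposition \ref{prop:circles} gives
\begin{equation}\label{almost}
F\geq\frac{\Lambda-C}{2R}\,\Phi+\frac12\int_{r_0}^{2r_0}Q(r)\frac{dr}r+\frac G2 .
\end{equation}
By \eqref{omega}, $|n|\leq|a|+|b|+C\ve\int_{\partial D}(|Y|^2+w)$. For $r\in[r_0,2r_0]$, the Cauchy--Schwarz inequality and \eqref{fubini} therefore give
$$
\frac\Phi{2R}\leq M(r)\leq C\big(Q(r)^{1/2}+G^{1/2}+\ve F\big).
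$$
The last term can be absorbed, because $\ve F\leq\ve\Lambda\Phi/R$. Thus $\Phi^2\leq C(Q(r)+G)$, and we insert this into \eqref{almost}.
\end{proof}

We also record an estimate for configurations without zeros.

\begin{lemma}\label{lem:nozero}
If $u$ is continuous and $0<|u|\leq1$ in $\Omega$, then $\Phi\leq C\ve^{1/8}F$.
\end{lemma}
\begin{proof}
The approximation described at the beginning of this section preserves the absence of zeros. On good circles $n=0$, since $u/|u|$ extends to the disc. By \eqref{bad} and \eqref{fubini}, the pairs $(x,e)$ that give bad circles have measure at most $C\ve rF$. Since $|n|\leq C\int_{\partial D}|Y|+|b|$, we also have $\iint n^2\,d\sigma\,dx\leq Cr^2F$. By the Cauchy--Schwarz inequality, $M(r)\leq C(\ve/r)^{1/2}F$. Now apply Proposition \ref{prop:flux} with $r=\ve^{1/2}$.
\end{proof}

\section{Lower bounds for the first critical field}\label{sec:lower}
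From now on $B=B_0$, and $f$ and $\Ac$ are given by Lemma \ref{lem:calib} for this field.

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Let $C$ be the constant of Theorem \ref{thm:vorticity} and suppose that $h_{\ex}\leq H_{c_1}^0-(C+1)/(2R_0)$. For a minimizer, that theorem applied to $(u',A')$ gives
$$
h_{\ex}\Phi\leq\frac{\Lambda-C-1}{\Lambda-C}\,F\leq\Big(1-\frac1\Lambda\Big)F .
$$
By \eqref{min}, $F\leq C\ve^2\Lambda^6\leq\Lambda^{-3}$, and Lemma \ref{lem:small} applies.
\end{proof}

Above this threshold, a vortex forces the existence of an almost optimal curve of controlled length.

\begin{proposition}\label{prop:curve}
There exist $C,\ve_0>0$ such that, if $\ve<\ve_0$, $1\leq t\leq\Lambda$ and $H_{c_1}<H_{c_1}^0+t$, then some $\Gamma\in X$ satisfies
$$
|\Gamma|\leq Ct,\qquad R_0-\Rat(\Gamma)\leq C\,\frac{t+\log\Lambda}\Lambda .
$$
\end{proposition}
\begin{proof}
Take $h_{\ex}\leq H_{c_1}^0+t$ and a minimizer that has a zero. By \eqref{min} and \eqref{trivial}, $F\leq C\Lambda^2$, and hence $F\leq h_{\ex}\Phi+C\ve\Lambda^3$. Theorem \ref{thm:vorticity} then gives $c\Phi^2\leq(t+C)\Phi+1$. Therefore
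\begin{equation}\label{bounded}
\Phi\leq Ct,\qquad F\leq Ct\Lambda .
\end{equation}
On the other hand, $F>\Lambda^{-3}$ by Lemma \ref{lem:small}. Apply Theorem \ref{thm:roman} to $(u',A')$ with $n=10$, and set $L=\sum_i|\Gamma_i|$. We get
$$
\pi L(\Lambda-C\log\Lambda)\leq(1+C\Lambda^{-7})F,\qquad 2\pi h_{\ex}\Big|\sum_i\pr{B_0,\Gamma_i}\Big|\geq(1-C\Lambda^{-6})F .
$$
Consequently $0<L\leq Ct$ and
$$
\frac1L\Big|\sum_i\pr{B_0,\Gamma_i}\Big|\geq\frac{\Lambda-C\log\Lambda}{2h_{\ex}}\geq R_0-C\,\frac{t+\log\Lambda}\Lambda .
$$
One of the curves $\Gamma_i$, suitably oriented, has the required properties.
\end{proof}

\begin{remark}
The bounds \eqref{bounded} hold for every minimizer with $h_{\ex}\leq H_{c_1}^0+t$. In particular, the total length of the curves of Theorem \ref{thm:roman} stays bounded when $h_{\ex}\leq H_{c_1}^0+O(1)$, with no nondegeneracy assumption. Under such an assumption, \cite{RSS1} obtains bounded vorticity up to $H_{c_1}^0+O(\log|\log\ve|)$.
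\end{remark}

\section{The isoflux problem}\label{sec:isoflux}
\subsection{Calibrated paths}
The \emph{defect} of a $1$-Lipschitz path $\gamma:[a,b]\to\overline\Omega$ is
$$
R_0(b-a)-\pr{B_0,\gamma}-f(\gamma(b))+f(\gamma(a)).
$$
It is nonnegative by \eqref{calib}, additive under concatenation, and continuous under uniform convergence of $1$-Lipschitz paths. For $\Gamma\in X$ parametrized by arclength, it equals $\Ac(\Gamma)=|\Gamma|(R_0-\Rat(\Gamma))$.

A path is \emph{calibrated} if its defect vanishes on every compact interval. It then has unit speed and minimizes $\Ac$ between any two of its points. A calibrated path defined on all of $\R$ is a \emph{calibrated line}. Optimal curves are calibrated, and a closed calibrated curve extends periodically to a calibrated line.

\begin{lemma}\label{lem:paths}
Let $\gamma$ be a calibrated path, defined on a nontrivial interval.
\begin{enumerate}[leftmargin=*,font=\normalfont]
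\item Where it lies in $\Omega$, it is of class $C^2$ and $R_0\gamma''=\curl B_0(\gamma)\times\gamma'$.
\item It can meet $\partial\Omega$ only at an endpoint of the interval, and then orthogonally.
\item If it is a calibrated line, it stays in a compact subset of $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation in (1) is the Euler--Lagrange equation of $\Ac$.

For (2), suppose that $\gamma(0)=x_0\in\partial\Omega$. Write $B_0(x_0)=\beta\nabla d(x_0)$ and $\tilde f=f+\beta d$. In the ball $B(x_0,2s)$ we have $B_0=\beta\nabla d+O(s)$. Applying \eqref{calib} to the segment between $x$ and its nearest boundary point, in both directions, we find
$$
|\tilde f(x)|\leq(R_0+Cs)d(x)\qquad\text{for }x\in\overline\Omega,\ |x-x_0|\leq s .
$$
Suppose that $\gamma$ is defined on $[0,s]$. As it is calibrated, $\tilde f(\gamma(s))=R_0s+O(s^2)$, so $d(\gamma(s))\geq s-Cs^2$. Since $|\gamma(s)-x_0|\leq s$, this implies $\gamma(s)=x_0-s\nu(x_0)+o(s)$. Similarly, if $\gamma$ is defined on $[-s,0]$, then $\tilde f(\gamma(-s))=-R_0s+O(s^2)$ and $\gamma(-s)=x_0-s\nu(x_0)+o(s)$. The two cases cannot occur together, because $\tilde f$ is Lipschitz.

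If (3) failed, a limit of time translates of $\gamma$ would be a calibrated line that meets $\partial\Omega$, contradicting (2).
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\Gamma_k\in X$ satisfy $\Rat(\Gamma_k)\to R_0$.
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item If $\liminf|\Gamma_k|<\infty$, there is a simple optimal curve of class $C^2$. It is either closed and contained in $\Omega$, or an arc that meets $\partial\Omega$ only at its endpoints, orthogonally.
\item If $|\Gamma_k|\to\infty$, or if the $\Gamma_k$ are closed, there is a calibrated line.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Short curves satisfy $\Rat(\Gamma)\leq C|\Gamma|$. To see this, subtract from $B_0$ a constant vector if $\Gamma$ is closed, and a multiple of $\nabla d$ if it ends on $\partial\Omega$. So a subsequence of the lengths has a finite positive limit. Along a further subsequence, the constant speed parametrizations converge uniformly. Circulation is continuous and length is lower semicontinuous, so the limit is an optimal curve.

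If this curve is injective, we conclude by Lemma \ref{lem:paths}. Otherwise it contains a closed calibrated curve, which lies in $\Omega$ and has bounded curvature by Lemma \ref{lem:paths}. A shortest closed subcurve of the latter is simple and optimal, and it is of class $C^2$ by the same lemma.

(2) By running through closed curves many times, we may assume that $|\Gamma_k|\to\infty$. Choose $\ell_k\to\infty$ with $\ell_k\leq|\Gamma_k|$ and $\ell_k(R_0-\Rat(\Gamma_k))\to0$. By additivity, $\Gamma_k$ has a subarc of length $\ell_k$ with defect at most $2\ell_k(R_0-\Rat(\Gamma_k))$. Parametrized on $[-\ell_k/2,\ell_k/2]$, these subarcs subconverge locally uniformly to a calibrated line.
\end{proof}

\subsection{Curl-free applied fields}
\begin{proposition}\label{prop:noline}
If $\curl H_{0,\ex}=0$ in $\Omega$, there is no calibrated line.
\end{proposition}
\begin{proof}
By \eqref{eqB0}, $\Delta B_0=B_0-\nabla\psi$ in $\Omega$ for a harmonic function $\psi$. In particular, $B_0$ is smooth in $\Omega$. Suppose that $\gamma$ is a calibrated line. By Lemma \ref{lem:paths}, it lies in $\Omega_{2r}$ for some $r>0$. For $|y|\leq r$, set
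$$
\varphi_\ell(y)=\frac1\ell\int_0^\ell B_0(\gamma(s)+y)\cdot\gamma'(s)\,ds .
$$
Applying \eqref{calib} to the translated path gives $\varphi_\ell\leq R_0+C/\ell$. Since $\gamma$ is calibrated, $\varphi_\ell(0)\geq R_0-C/\ell$. Moreover,
$$
\Delta\varphi_\ell(y)=\varphi_\ell(y)-\frac{\psi(\gamma(\ell)+y)-\psi(\gamma(0)+y)}\ell .
$$
The functions $\varphi_\ell$ are bounded in $C^3$. Along a sequence $\ell\to\infty$, they converge in $C^2$ to a function $\varphi$ with $\varphi\leq R_0=\varphi(0)$ and $\Delta\varphi=\varphi$. Thus $\Delta\varphi(0)=R_0>0$ at an interior maximum, which is impossible.
\end{proof}

\subsection{Closing a calibrated line}
We say that a closed $C^{1,1}$ curve $\Gamma$, parametrized by arclength, is \emph{$\de$-separated} if
$$
|\Gamma(s)-\Gamma(s')|\geq\min\left(\de,\tfrac12|s-s'|\right),
$$
where $|s-s'|$ is the distance in $\R/|\Gamma|\Z$. The first step of the next proof is a version of Mather's graph theorem \cite{Mat}.

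\begin{lemma}\label{lem:closing}
Assume that a calibrated line exists. For every small $\de>0$ there is a $\de$-separated closed curve $\Gamma\subset\Omega$ with $|\Gamma''|\leq C$ and $\Ac(\Gamma)\leq C\de^2$, where $C$ is independent of $\de$.
\end{lemma}
\begin{proof}
{\bf Step 1. Expansion of $f$.}
Let $\gamma$ be a calibrated line and $P(s)=R_0\gamma'(s)-B_0(\gamma(s))$. On an interval $[s_1,s_2]$ of length at most one, the Euler--Lagrange equation gives, for $\zeta$ small in $C^1$,
\begin{equation}\label{var}
\Ac(\gamma+\zeta)=\Ac(\gamma)+P(s_2)\cdot\zeta(s_2)-P(s_1)\cdot\zeta(s_1)+O(\|\zeta\|_{C^1}^2).
\end{equation}
Let $y$ be close to $\gamma(s)$. Use \eqref{var} on $[s-1,s]$, with the affine $\zeta$ that fixes $\gamma(s-1)$ and moves $\gamma(s)$ to $y$. By \eqref{calib}, we obtain an upper bound for $f(y)-f(\gamma(s))$. The interval $[s,s+1]$ gives the matching lower bound, so that
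\begin{equation}\label{taylor}
f(y)=f(\gamma(s))+P(s)\cdot(y-\gamma(s))+O(|y-\gamma(s)|^2).
\end{equation}
Suppose that $|\gamma(b)-\gamma(a)|\leq4\de$. Comparing the expansions at $s=a$ and $s=b$ on the ball $B(\gamma(a),\de)$, we find $|P(b)-P(a)|\leq C\de$. Hence
\begin{equation}\label{graph}
|\gamma'(b)-\gamma'(a)|\leq C_2\de .
\end{equation}

\step{Step 2. The first return.}
Fix $\ell\in(0,1)$ with $C_2\ell\leq1$, so small that $\gamma'$ varies by at most $1/10$ on intervals of length $4\ell$. Since $\gamma$ is bounded, some compact interval contains pairs $a<b$ with $b-a\geq\ell$ and $|\gamma(b)-\gamma(a)|\leq4\de$. Choose among them a pair with $b-a$ minimal. For small $\de$, we have $b-a\geq4\ell$. Let $v_0=\gamma(b)-\gamma(a)$ and $v_1=\gamma'(b)-\gamma'(a)$. Take a cutoff function $0\leq\chi\leq1$, supported in $(-\ell,\ell)$ and equal to $1$ near $0$, and set
$$
\zeta(s)=\tfrac12\chi(s)(v_0+sv_1),\qquad\Gamma(s)=\gamma(s)+\zeta(s-a)-\zeta(s-b)\quad\text{for }s\in[a,b].
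$$
By \eqref{graph}, $|\zeta|\leq3\de$ and $\|\zeta\|_{C^2}\leq C\de$. The positions and velocities of $\Gamma$ at $a$ and $b$ agree. So $\Gamma$ is a closed $C^{1,1}$ curve in $\Omega$, with bounded curvature and speed $1+O(\de)$. By \eqref{var} and \eqref{taylor},
$$
\Ac(\Gamma)=f(\gamma(b))-f(\gamma(a))-\tfrac12(P(a)+P(b))\cdot v_0+O(\de^2)=O(\de^2).
$$

It remains to check the separation. If two parameters are at cyclic distance at most $2\ell$, the chord is at least half of the arc, by the choice of $\ell$. If they are farther apart, at most one of the two points has been moved. Their distance was larger than $4\de$ by the minimality of $b-a$, so it is now at least $\de$.
\end{proof}

\section{Upper bounds for the first critical field}\label{sec:upper}
\subsection{Test configurations}
\begin{lemma}\label{lem:criterion}
Suppose that $h_1>0$ and $v\in H^1(\Omega,\mathbb C)$ satisfy $|v|\leq1$ and
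$$
F_\ve(v,0)-h_1\pr{\mu(v,0),B_0}\leq-1 .
$$
Then, for $h_1\leq h_{\ex}\leq\ve^{-1/10}$, every minimizer of $GL_\ve$ has a zero in $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{split}, the configuration $(e^{ih_{\ex}\phi_0}v,h_{\ex}A_0)$ has energy at most $h_{\ex}^2J_0-1$. If a minimizer had no zero, Lemma \ref{lem:nozero} and \eqref{min} would give
$$
GL_\ve(u,A)-h_{\ex}^2J_0\geq\tfrac12F-C\ve h_{\ex}^2F^{1/2}\geq-C\ve^2h_{\ex}^4>-1. \qedhere
$$
\end{proof}

As in \cite{RSS2}, we build $v$ from the Biot--Savart law. Here we must keep track of the dependence on the curve. For a $\de$-separated curve, let
$$
g_\Gamma(x)=\int_0^{|\Gamma|}\frac{ds}{(\de+|x-\Gamma(s)|)^2}.
$$
The length of $\Gamma$ in a ball of radius $\de/3$ is at most $C\de$, so its length in a ball of radius $r\geq\de$ is at most $Cr^3/\de^2$. If $\Gamma$ lies in a fixed bounded set, summing over dyadic radii gives $g_\Gamma\leq C\de^{-2}$. Since also $\int_\Omega g_\Gamma\leq C|\Gamma|$, we have
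\begin{equation}\label{g}
\|g_\Gamma\|_\infty\leq C\de^{-2},\qquad\int_\Omega g_\Gamma^2\leq C|\Gamma|\de^{-2}.
\end{equation}

\begin{proposition}\label{prop:upper}
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item Given $C_0$, there exist $C,\de_0>0$ with the following property. Let $\Gamma\subset\Omega$ be a $\de$-separated closed curve with $|\Gamma''|\leq C_0$ and $\ve^{1/2}\leq\de\leq\de_0$, and suppose that
$$
t:=C\left(1+\de\|g_\Gamma\|_\infty+\frac1{|\Gamma|}\int_\Omega g_\Gamma^2+\Lambda\frac{\Ac(\Gamma)}{|\Gamma|}\right)\leq\Lambda .
$$
Then the hypothesis of Lemma \ref{lem:criterion} holds with $h_1=H_{c_1}^0+t$.
\item If an optimal curve exists, that hypothesis holds with $h_1=H_{c_1}^0+K$, for some $K$ independent of $\ve$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Step 1. The Biot--Savart field.}
For $\Gamma$ as in (1), let
$$
\Jc(x)=\frac12\int_0^{|\Gamma|}\frac{\Gamma'(s)\times(x-\Gamma(s))}{|x-\Gamma(s)|^3}\,ds,\qquad\varrho(x)=\dist(x,\Gamma).
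$$
Then $\curl\Jc=2\pi\Gamma$ in the sense of distributions, and the circulations of $\Jc$ in $\R^3\setminus\Gamma$ belong to $2\pi\Z$. So $\Jc=(iv_0,\nabla v_0)$ for a smooth map $v_0:\R^3\setminus\Gamma\to\mathbb S^1$. We claim that
\begin{equation}\label{BS}
|\Jc|\leq\left(\frac1\varrho+C|\log\varrho|\right)\mathbf 1_{\{\varrho<\de/2\}}+Cg_\Gamma .
\end{equation}
This is clear if $\varrho\geq\de/2$. Otherwise, let $\Gamma(0)$ be a nearest point to $x$. For $|s|>2\de$ we have $|x-\Gamma(s)|\geq\de/2$, so these parameters contribute at most $Cg_\Gamma$. For $|s|\leq2\de$,
$$
|x-\Gamma(s)|^2=(\varrho^2+s^2)(1+O(\varrho+|s|)),\qquad|\Gamma'(s)\times(x-\Gamma(s))|\leq\varrho+Cs^2 .
$$
The integrand is then at most $\varrho(\varrho^2+s^2)^{-3/2}+C(\varrho^2+s^2)^{-1/2}$, and \eqref{BS} follows.

\step{Step 2. Energy and flux.}
Let $v=\min(1,\varrho/\ve)v_0$. The set $\{\varrho<\de\}$ is covered by normal coordinates around $\Gamma$, whose Jacobian is $1+O(\varrho)$ relative to cylindrical coordinates. Squaring \eqref{BS} and integrating, we obtain
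\begin{equation}\label{energy}
F_\ve(v,0)\leq\pi|\Gamma|\Lambda+C\left(|\Gamma|+\de|\Gamma|\|g_\Gamma\|_\infty+\int_\Omega g_\Gamma^2\right).
\end{equation}
Testing $\curl\Jc=2\pi\Gamma$ with mollifications of $\chi_\Omega B_0$ gives $\int_\Omega\Jc\cdot\curl B_0=2\pi\pr{B_0,\Gamma}$. Since $j(v,0)=|v|^2\Jc$, we deduce from \eqref{BS}, \eqref{g} and $\ve\leq\de^2$ that
\begin{equation}\label{fluxv}
|\pr{\mu(v,0),B_0}-2\pi\pr{B_0,\Gamma}|\leq C\int_{\{\varrho<\ve\}}|\Jc|\leq C\ve|\Gamma| .
\end{equation}
For $h_1=H_{c_1}^0+t$, we have
$$
2\pi h_1\pr{B_0,\Gamma}=\pi|\Gamma|\Lambda+2\pi R_0t|\Gamma|-2\pi h_1\Ac(\Gamma).
$$
The curvature bound implies $|\Gamma|\geq c$, and $h_1\leq C\Lambda$. So (1) follows from \eqref{energy} and \eqref{fluxv}.

\step{Step 3. Optimal curves.}
Let $\Gamma$ be the optimal curve of Lemma \ref{lem:compact}(1), so that $\Ac(\Gamma)=0$. If it is closed, it is $\de$-separated for a fixed small $\de$, and (1) applies.

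If it is an arc, extend it to a simple closed $C^{1,1}$ curve whose added part lies in the connected set $\R^3\setminus\overline\Omega$. This curve is $\de$-separated for a fixed small $\de$, and we define $v$ from it as above. By transversality, a point of $\Omega$ at small distance $\varrho$ from it has a nearest point with parameter in $[-C\varrho,|\Gamma|+C\varrho]$. Hence Step 2 gives
$$
F_\ve(v,0)\leq\pi|\Gamma|\Lambda+C,\qquad\pr{\mu(v,0),B_0}=2\pi R_0|\Gamma|+O(\ve),
$$
and (2) follows for large $K$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:curlfree} and \ref{thm:general}}
\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) was proved in Section \ref{sec:lower}. Part (2) follows from Proposition \ref{prop:upper}(2) and Lemma \ref{lem:criterion}.

Assume now that no optimal curve exists. Suppose that $H_{c_1}<H_{c_1}^0+t$ for a fixed $t\geq1$ along a sequence $\ve\to0$. Then Proposition \ref{prop:curve} produces a maximizing sequence of curves with bounded lengths, contradicting Lemma \ref{lem:compact}(1). Thus $H_{c_1}-H_{c_1}^0\to+\infty$.

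By Lemma \ref{lem:compact}, a calibrated line exists. Take the curve of Lemma \ref{lem:closing} with $\de=\Lambda^{-1/4}$. By \eqref{g} and $|\Gamma|\geq c$, the number $t$ in Proposition \ref{prop:upper}(1) is at most $C(\de^{-2}+\Lambda\de^2)\leq C\Lambda^{1/2}$. Lemma \ref{lem:criterion} gives the upper bound in (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curlfree}]
By Proposition \ref{prop:noline} and Lemma \ref{lem:compact}(2), no maximizing sequence consists of closed curves or has lengths tending to infinity. So the supremum over closed curves is smaller than $R_0$, and an optimal curve exists by Lemma \ref{lem:compact}(1). Parts (1) and (2) of Theorem \ref{thm:general} conclude the proof.
\end{proof}

\section{Applied fields with no optimal curve}\label{sec:examples}
In this section we prove Theorem \ref{thm:examples}.

\begin{proof}
{\bf Step 1. The applied field.}
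Fix a torus of revolution $\Sigma\subset\Omega$ and a tubular neighborhood $\mathcal U=\{\dist(\cdot,\Sigma)\leq2r_\Sigma\}\subset\Omega$. The two angles $\vartheta_1,\vartheta_2\in\R/2\pi\Z$ of $\Sigma$ and the signed distance to $\Sigma$ are coordinates on $\mathcal U$. Let $\alpha\in(0,1)$ be irrational, and let $\xi$ be the unit vector field in the direction of $\partial_{\vartheta_1}+\alpha\partial_{\vartheta_2}$. Take a smooth function $0\leq\chi\leq1$, equal to $1$ on $\Sigma$ and to $0$ where $\dist(\cdot,\Sigma)\geq r_\Sigma$. Set
$$
B=\chi\xi,\qquad H_{0,\ex}=\curl\curl\big(B+(-\Delta)^{-1}B\big),
$$
where $(-\Delta)^{-1}$ is the Newtonian potential in $\R^3$. This profile is smooth and divergence-free. It is not zero in $\Omega$, since
$$
\int_\Omega H_{0,\ex}\cdot\curl\curl B=\int_\Omega|\curl\curl B|^2+|\curl B|^2>0 .
$$

Let $A_0=\curl B$ and $B_0=B+\nabla\varphi$, where $\Delta\varphi=-\diver B$ in $\Omega$ and $\varphi=0$ on $\partial\Omega$. Then $H_0-H_{0,\ex}=-\curl\curl(-\Delta)^{-1}B$ belongs to $L^2(\R^3)$, and its curl is $-\curl B$. So \eqref{london} holds, and $B_0$ is the field of Section \ref{sec:meissner}. It has the same circulation as $B$ along every curve in $X$.

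For coprime integers $0<p<q$, let $\Gamma_{p/q}$ be a closed curve on $\Sigma$ with constant slope $d\vartheta_2/d\vartheta_1=p/q$. Its length is comparable to $q$, and
\begin{equation}\label{pq}
1-\Rat(\Gamma_{p/q})\leq C|\alpha-p/q|^2 .
\end{equation}
Since $|B|\leq1$, we conclude that $R_0=1$.

\step{Step 2. Vortices yield rational approximations of $\alpha$.}
We claim that there is $C_3\geq1$ such that, if $\ve$ is small, $\log\Lambda\leq t\leq\Lambda^{2/5}$ and $H_{c_1}<H_{c_1}^0+t$, then some integers $p,q$ satisfy
\begin{equation}\label{dioph}
1\leq q\leq C_3t,\qquad|\alpha-p/q|^2\leq C_3t/\Lambda .
\end{equation}
Proposition \ref{prop:curve} gives $\Gamma\in X$ with $|\Gamma|\leq Ct$ and $1-\Rat(\Gamma)\leq Ct/\Lambda$. In particular, $\Gamma$ meets $\{B\neq0\}$, and
$$
\Ac(\Gamma)=\int_\Gamma(1-B\cdot\Gamma')\leq Ct^2/\Lambda=o(1).
$$
If $\Gamma$ left $\mathcal U$, it would have length at least $r_\Sigma$ in $\{B=0\}$, and then $\Ac(\Gamma)\geq r_\Sigma$. So $\Gamma$ is a closed curve in $\mathcal U$. There $1-B\cdot\Gamma'\geq|\Gamma'-\xi|^2/4$, and hence
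$$
\int_\Gamma|\Gamma'-\xi|\leq C|\Gamma|(t/\Lambda)^{1/2}.
$$
Let $2\pi q=\int_\Gamma d\vartheta_1$ and $2\pi p=\int_\Gamma d\vartheta_2$. We have $c\leq d\vartheta_1(\xi)\leq C$ and $(d\vartheta_2-\alpha\,d\vartheta_1)(\xi)=0$. Therefore $c|\Gamma|\leq q\leq C|\Gamma|$ and $|p-\alpha q|\leq C|\Gamma|(t/\Lambda)^{1/2}$, which proves \eqref{dioph}.

\step{Step 3. The golden ratio.}
Let $\alpha=(\sqrt5-1)/2$. Then $|\alpha-p/q|\geq c/q^2$ for all fractions, so \eqref{dioph} implies $t^5\geq c\Lambda$. Taking for $t$ a small multiple of $\Lambda^{1/5}$, we obtain the lower bound in (1).

For the upper bound, choose a convergent $p/q$ of $\alpha$ with $q$ comparable to $\Lambda^{1/5}$. This is possible because the denominators are the Fibonacci numbers. The curve $\Gamma=\Gamma_{p/q}$ has bounded curvature and is $\de$-separated with $\de=c/q$. By \eqref{pq}, $\Ac(\Gamma)/|\Gamma|\leq Cq^{-4}$. The length of $\Gamma$ in a ball of radius $r\geq\de$ is at most $Cqr^2$. Summing over dyadic radii, we get
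$$
g_\Gamma(x)\leq Cq\big(1+|\log(\de+\dist(x,\Sigma))|\big)\qquad\text{for }x\in\Omega,
$$
and $\|g_\Gamma\|_\infty\leq Cq\log q$. In particular, $\int_\Omega g_\Gamma^2\leq Cq^2$. Proposition \ref{prop:upper}(1) and Lemma \ref{lem:criterion} now give
$$
H_{c_1}-H_{c_1}^0\leq C(q+\Lambda q^{-4})\leq C\Lambda^{1/5}.
$$

\step{Step 4. A Liouville number.}
Choose $\alpha$ whose convergents $p_k/q_k$ satisfy $q_{k+1}\geq e^{q_k}$. Recall that
$$
\frac1{2q_kq_{k+1}}\leq\left|\alpha-\frac{p_k}{q_k}\right|\leq\frac1{q_kq_{k+1}} .
$$
A fraction $p/q\neq p_k/q_k$ with $1\leq q\leq q_{k+1}/2$ is at distance at least $2/(q_kq_{k+1})$ from $p_k/q_k$. Hence
$$
|\alpha-p/q|\geq\frac1{2q_kq_{k+1}}\qquad\text{whenever }1\leq q\leq q_{k+1}/2 .
$$
Define $\ve$ by $\Lambda=q_k^3q_{k+1}^3$, and take $t=q_{k+1}/(2C_3)$. For large $k$, this $t$ lies in the range of Step 2, and \eqref{dioph} would imply $q_k\leq2$. Therefore, for all large $k$,
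$$
H_{c_1}-H_{c_1}^0\geq\frac{q_{k+1}}{2C_3}=\frac{\Lambda^{1/3}}{2C_3q_k}\geq c\,\frac{\Lambda^{1/3}}{\log\Lambda}.
$$
This proves (2).
\end{proof}

\end{document}
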